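\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Last-mile delivery with dynamic rewards:\\ Optimal control of sequential packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao, Olvera-Cravioto and Shen model crowdsourced delivery as the random sequential packing of bundles along a tour, with rewards fixed at the start of the day. We determine how well such processes can be controlled. For long bundles of random size and a large supply of drivers, we find the excess cost of the optimal dynamic rewards up to a factor $1+o(1)$. With linear supply and market thickness $M$, in the regime where bundle sizes are effectively continuous, this cost is an explicit constant times $M^{-4/9}$. Every static price list costs at least order $M^{-1/3}$. We also study optimal online admission in the R\'enyi--Pal\'asti parking problem in every dimension $d$. The smallest achievable uncovered fraction at time $T$ is $T^{-1/d}(\log T)^{1/d^2+o(1)}$, and for $d=1$ it is asymptotic to $(\log T)/(2T)$.
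\end{abstract}

\section{Introduction}

A distribution center that hands packages to private drivers faces a packing problem. Drivers ask for bundles of neighboring destinations at random times, and each accepted bundle may strand packages that no later driver will take. Cao, Olvera-Cravioto and Shen \cite{COS} described this by a discrete version of R\'enyi's parking problem, in which bundles are runs of consecutive stops on a tour. They optimized a single incentive rate, chosen in the morning, and suggested rewards that change during the day as a next step.

We solve this dynamic problem asymptotically, for packages with identical costs. We measure the \emph{excess cost} per package, relative to delivering everything at the lowest reward that attracts any driver. Let $M$ be the thickness of the market, that is, the number of potential requests per bundle length. For a linear supply curve and sufficiently long bundles, our results are as follows.
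\begin{center}
\begin{tabular}{ll}
\hline
\emph{Class of policies} & \emph{Least excess cost as $M\to\infty$}\\
\hline
One rate common to all bundles & bounded away from zero\\
A fixed price for each bundle & $M^{-1/3+o(1)}$\\
Dynamic prices & $(C+o(1))M^{-4/9}$, with $C$ explicit\\
All drivers known in advance & $O(M^{-1/2})$\\
\hline
\end{tabular}
\end{center}
The third line is a case of one formula, which holds for all power-law supply curves and all relative growth rates of the bundle length and the market.

We then drop the reduction to a tour. Drivers request unit squares of the service region, or more generally unit cubes in $\mathbb R^d$, and the center accepts or rejects each request on arrival. Marking a grid of stalls in advance leaves an uncovered fraction of order $(\log T/T)^{1/d}$ at time $T$. On the line, we show that adaptivity improves on this by exactly a factor of two. For $d\ge2$ the improvement is unbounded, and the correct power of the logarithm is $1/d^2$. Our bounds for $d\ge 2$ differ by a factor $\log\log T$, which we have not removed.

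Section~\ref{S.Lit} discusses earlier work. Section~\ref{S.Model} gives the models and the results, and all proofs are in Section~\ref{S.Proofs}.

\section{Literature review}\label{S.Lit}

R\'enyi \cite{Renyi} showed that unit cars parked at random eventually cover a fraction $0.7475\ldots$ of a long street. Page \cite{Page} studied a discrete version, and Coffman et al.\ \cite{CFJP} introduced the time-dependent model that we use in Section~\ref{SS.Cubes}. Pal\'asti \cite{Palasti} considered higher dimensions, where Penrose \cite{Penrose} proved that the limiting density exists. In these papers, as in \cite{COS}, every request that fits is accepted. At the other extreme, Coffman, Poonen and Winkler \cite{CPW} and Rhee and Talagrand \cite{RT} estimate the waste of the best packing of random intervals that are all known in advance. Our problems lie between the two, and we know of no earlier sharp asymptotics for them.

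Pricing by control of a Poisson intensity goes back to Gallego and van Ryzin \cite{GvR}. Rusmevichientong et al.\ \cite{RSTB} and Hu and Wu \cite{HW} give approximation algorithms for selling intervals of days on resources of unit capacity. The decomposition of the dynamic program over maximal free intervals appears in \cite{HW}, and Proposition~\ref{P.Bellman} below is its continuous-time form. Our contribution is the asymptotic solution of that program. Bounding it by explicit subsolutions is in the spirit of Adelman's affine approximations \cite{Adelman}. Computational approaches to driver compensation, with richer models of behavior, are developed in \cite{Cinar,Nouli}.

\section{Model description}\label{S.Model}

\subsection{Dynamic rewards along a tour}

As in \cite{COS}, $n$ packages lie on a circle, and the bundle $(i,k)$ consists of packages $i,\dots,i+k-1$. Bundle sizes have mass function $f$ on $\{1,\dots,m\}$. A \emph{policy} offers a premium $z_t(i,k)\ge0$ per package on each available bundle, where $z$ is bounded and predictable. That bundle is then picked up at rate $\lambda f(k)z_t(i,k)^\gamma$, where $\gamma>0$ is fixed, and the center pays $kz_t(i,k)$. Each package left at time $T$ costs one. We rescale time so that $\lambda=1$ and the horizon is $\theta=\lambda T$. Let $\rho_{\rm dyn}$ be the least expected total cost, divided by $n$.

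For $\gamma=1$ this is the cost of \cite{COS} with their linear supply curve, up to a constant and a choice of units. The premium is measured from the reward at which supply vanishes, and the unit of money is the extra cost of delivering a package by van. We make two simplifications: all packages have the same cost parameters, and the $O(\sqrt n)$ term of the van cost is omitted.

A \emph{gap} is a maximal run of remaining packages. Write $r_+=\max(r,0)$ and
\[
p=\gamma+1,\qquad h(r)=\gamma^\gamma(r_+/p)^p,\qquad w(k)=f(k)k^{-\gamma},\qquad \varphi=\max_k w(k).
\]

\begin{proposition}\label{P.Bellman}
The least expected cost $V(x,\tau)$ of a line of $x$ packages, with time $\tau$ remaining, satisfies $V(x,0)=x$ and
\begin{equation}\label{Bellman}
-\partial_\tau V(x,\tau)=\sum_{y+k+y'=x}w(k)\,h\big(V(x,\tau)-V(y,\tau)-V(y',\tau)\big),
\end{equation}
where $y,y'\ge0$ and $1\le k\le m$. For $n\ge m$ we have $n\rho_{\rm dyn}=V^\circ(\theta)$, where $V^\circ(0)=n$ and
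\[
-\partial_\tau V^\circ=n\sum_kw(k)h\big(V^\circ-V(n-k,\tau)\big).
\]
The optimal premium on a bundle of size $k$ is $\gamma\Delta_+/(pk)$, where $\Delta$ is the corresponding argument of $h$.
\end{proposition}

For the asymptotic results we assume the following.
\begin{itemize}
\item[i)] There are $b\in(0,1)$ and a continuous probability density $g$ on $[b,1]$ such that $f(k)$ is proportional to $g(k/m)$ for $bm\le k\le m$, and is zero otherwise.
\item[ii)] $m\to\infty$, $M:=m\theta\to\infty$, and $n\ge m^2$.
\end{itemize}
Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $g$ and $\gamma$. Define
\begin{gather*}
G(a)=2\sum_k w(k)\sum_{y\ge0}h(ak-y),\qquad H(c)=\varphi\sum_{j\ge0}(j+1)h(c-j),\\
\Theta(a)=\int_0^\infty\frac{dc}{\max\{G(a),H(c)\}}.
\end{gather*}
If a delivered package is worth $a$, then $G(a)$ is the rate of gain from filling a long gap at its two ends. If closing a gap is worth $c$, then $H(c)$ bounds the rate of gain from closing it with one bundle. The function $\Theta$ decreases continuously from $\infty$ to $0$, so we may define $a_*$, $c_*$ and $K$ by
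\[
\Theta(a_*)=\theta,\qquad H(c_*)=G(a_*),\qquad K=\frac{c_*}{a_*m}.
\]

\begin{theorem}\label{T.Main}
Under i) and ii), $\rho_{\rm dyn}/a_*\to1$.
\end{theorem}

The proof constructs a nearly optimal policy. It cuts the tour into segments of order $K$ bundles each. For a time $c_*/G(a_*)$ it fills each segment from both ends, offering $\gamma(a_*k-y)_+/(pk)$ on a bundle of size $k$ that would strand $y$ packages. It then adjusts the remaining gap to a size that is cheap to sell, and spends the rest of the day closing it.

\begin{corollary}\label{C.Linear}
Let $\gamma=1$, $\mu_j=\int s^jg(s)\,ds$ and $\varphi_0=\max_s g(s)/s$. Under i) and ii),
\[
\rho_{\rm dyn}\sim
\begin{cases}
(32/\mu_2)^{1/3}\,\varphi_0^{-1/9}\,M^{-4/9},& M\ll m^{9/4},\\[2pt]
(32/(3\mu_1))^{1/2}\,\varphi_0^{-1/6}\,m^{1/2}M^{-2/3},& m^{9/4}\ll M\ll m^3,\\[2pt]
(32/(\mu_1\varphi_0))^{1/2}\,m^{3/2}M^{-1},& M\gg m^3.
\end{cases}
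\]
\end{corollary}

\subsection{Comparison with other reward schemes}

Let $\rho_{\rm unif}$ be the least cost per package when all bundles carry the same premium at each time. This class contains the scheme of \cite{COS}. Let $\rho_{\rm stat}$ be the least cost when the premiums $z(i,k)$ are arbitrary but fixed in advance.

For a clairvoyant benchmark, represent the drivers for bundle $(i,k)$ by a Poisson process of reservation premiums $\zeta$ with intensity $\theta f(k)\,d(\zeta^\gamma)$. Let $\rho_{\rm cl}$ be the cost per package of a planner who sees all drivers at time zero and pays their reservation premiums.

\begin{theorem}\label{T.Compare}
Under i) and ii), $K\to\infty$, $Ka_*\to0$, and
\begin{gather*}
\rho_{\rm unif}\gtrsim1,\qquad
\rho_{\rm cl}\lesssim K^{-1/p}a_*+\frac mn,\\
Ka_*\lesssim\rho_{\rm stat}\lesssim Ka_*\Big(\log\frac1{Ka_*}\Big)^{1/\gamma}+\frac mn .
\end{gather*}
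\end{theorem}

In the first regime of Corollary~\ref{C.Linear} we have $K\asymp M^{1/9}$. Letting $n\to\infty$ first gives the table in the introduction.

\subsection{Admission control in every dimension}\label{SS.Cubes}

Now let requests $(x,t)$ form a Poisson process of unit intensity on $\mathbb R^d\times[0,T]$, where $x$ stands for the cube $x+[0,1)^d$. A policy accepts or rejects each request irrevocably when it arrives. Accepted cubes must be disjoint and lie in $[0,n]^d$. Let $\omega_d(T)$ be the limit, as $n\to\infty$, of the least expected uncovered fraction at time $T$. Cutting a large box into smaller ones shows that the limit exists and equals the infimum over $n$.

\begin{theorem}\label{T.Cubes}
As $T\to\infty$,
\[
\omega_1(T)\sim\frac{\log T}{2T}.
\]
For each $d\ge2$ there are $c_d,C_d>0$ such that, for all large $T$,
\[
c_d\,\frac{(\log T)^{1/d^2}}{T^{1/d}}\le\omega_d(T)\le C_d\,\frac{(\log T)^{1/d^2}}{T^{1/d}}\,\log\log T .
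\]
\end{theorem}

The logarithm is the price of not knowing the future. On the line, a clairvoyant who repeatedly takes the leftmost request that fits leaves a fraction $1/(T+1)$. Doing this in parallel tubes of side $1+T^{-1/d}$ leaves at most $dT^{-1/d}$ in dimension $d$.

\section{Proofs}\label{S.Proofs}

We begin with the verification argument on which the lower bounds rest.

\begin{proof}[Proof of Proposition~\ref{P.Bellman}]
The system is triangular and locally Lipschitz. By induction on $x$, it has a unique solution, which is nonincreasing in $\tau$ and lies in $[0,x]$. Also,
\begin{equation}\label{Legendre}
\max_{z\ge0}f(k)z^\gamma(\Delta-kz)=w(k)h(\Delta),
\end{equation}
with the maximum attained at $z=\gamma\Delta_+/(pk)$.

Call $(W,W^\circ)$ a \emph{subsolution} if it is Lipschitz in $\tau$, satisfies $W(0,\tau)=0$, $W(x,0)\le x$ and $W^\circ(0)\le n$, and obeys the differential equations with ``$\ge$'' for almost every $\tau$. Consider the premiums paid by time $t$, plus the sum of $W(x,\theta-t)$ over the current gaps. Use $W^\circ$ while the circle is intact. By \eqref{Legendre}, this process has nonnegative drift under every policy. Its final value is at most the total cost, so every subsolution is a lower bound on the expected cost. For $W=V$ and the stated premiums, the drift is zero and the final value equals the cost.
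\end{proof}

Next we collect the relevant scales. Put
\[
k_0=\lceil bm\rceil,\qquad u=a_*m,\qquad t_1=\frac{c_*}{G(a_*)},\qquad t_2=\int_{c_*}^\infty\frac{dc}{H(c)},
\]
so that $\theta=t_1+t_2$ and $K=c_*/u$.

\begin{lemma}\label{L.Scales}
With $P=3p2^p$, for all $a,c>0$ and $r\ge1$,
\begin{equation}\label{Elastic}
p\le\frac{aG'(a)}{G(a)}\le P,\qquad \int_c^\infty\frac{ds}{H(s)}\le\frac{c}{\gamma H(c)},\qquad \Theta(ra)\le r^{-\gamma}\Theta(a).
\end{equation}
Moreover, $\varphi\asymp m^{-p}$ and
\begin{equation}\label{Orders}
\begin{gathered}
G(a_*)\asymp m^{-\gamma}u^p(1+u),\qquad H(c)\asymp\varphi c^p(1+c)^2,\\
\theta\asymp t_1\asymp\frac1{\varphi c_*^\gamma(1+c_*)^2}.
\end{gathered}
\end{equation}
Finally, $c_*/m\to0$, $K\to\infty$ and $K\lesssim m^{1/p}$.
\end{lemma}

\begin{proof}
The inequality $sh'(s-y)\ge p\,h(s-y)$ gives $aG'\ge pG$ and $H(rc)\ge r^pH(c)$. The latter gives the integral bound. For $S(s)=\sum_{y\ge0}h(s-y)$ we have $sS'(s)\le p\,h(s)(1+s)$ and $S(s)\ge h(s/2)(1+s)/3$. Hence $aG'\le PG$.

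If $H(c)=G(a)$, then $c/G\le\Theta\le(p/\gamma)c/G$ and $\Theta'=-cG'/G^2$. Thus $-a\Theta'/\Theta\ge\gamma$, which completes \eqref{Elastic}. The estimates \eqref{Orders} follow because every bundle size is of order $m$.

The last estimate in \eqref{Orders} gives $(c_*/m)^{\gamma+2}\lesssim1/M\to0$. The equation $H(c_*)=G(a_*)$ gives
\begin{equation}\label{Balance}
K^p\,\frac{1+c_*}{1+u}\asymp\frac m{1+c_*}\longrightarrow\infty .
\end{equation}
The left side is at most $\max(1,K)^{p+1}$, so $K\to\infty$. Then \eqref{Balance} also gives $K^p\lesssim m$.
\end{proof}

The lower bound in Theorem~\ref{T.Main} charges a constant price for each package and a time-dependent price for each gap.

\begin{proof}[Proof of Theorem~\ref{T.Main}, lower bound]
Fix $\varepsilon\in(0,1)$, and set $a'=(1-\varepsilon)a_*$ and $a=a'/(1+a')$. Let $c(\tau)$ solve
\[
c'=-\max\{G(a'),H(c)\},\qquad c(0)=k_0/2 .
\]
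By Lemma~\ref{L.Scales}, the time that $c$ needs to reach $3am$ is at least
\[
\Theta(a')-\frac{3am}{G(a')}-\int_{k_0/2}^\infty\frac{dc}{H(c)}\ \ge\ (1-\varepsilon)^{-\gamma}\theta-O_\varepsilon(\theta/K)-O(1/m).
\]
This eventually exceeds $\theta$, so $c\ge3am$ on $[0,\theta]$. We claim that
\[
W(x,\tau)=\min\{x,\ c(\tau)+a(x-2m)_+\},\qquad W^\circ=an
\]
is a subsolution on $[0,\theta]$.

Call a length $y$ \emph{short} if $y<c$, and \emph{long} otherwise. Then $W(y)=y$ for short $y$, and $W(y)=c+a(y-2m)_+$ for long $y$. A gap with $x<k_0$ admits no bundle and has $-\partial_\tau W\ge0$. For $x\ge k_0$ we have $-\partial_\tau W=\max\{G(a'),H(c)\}$. Put $\Delta=W(x)-W(y)-W(y')$, where $y+k+y'=x$.
\begin{itemize}
\item If $y$ and $y'$ are both long, then $\Delta\le-c+a(k+2m)\le0$.
\item If both are short, then $x\le2m$ and $\Delta=c-y-y'$. These terms contribute at most $H(c)$ to \eqref{Bellman}.
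\item If only $y$ is short, then $\Delta\le0$ for $x\le2m$. For $x>2m$,
\[
\Delta\le a(k+y)-y=(1-a)(a'k-y).
\]
These terms and their mirror images contribute at most $G(a')$.
\end{itemize}
The last two contributions never occur for the same $x$, so the required inequality holds. It also holds for the circle, since $W(n-k)\ge c+a(n-3m)\ge an$. Therefore $\rho_{\rm dyn}\ge a\sim(1-\varepsilon)a_*$.
\end{proof}

For the upper bound we must be able to finish a gap of any length at a controlled cost.

\begin{lemma}\label{L.Finish}
For each $\varepsilon\in(0,1/2]$ there are $L\ge2$ and $C_\varepsilon$ such that, eventually,
\[
V(x,t_2+4\varepsilon\theta)\le c_*+C_\varepsilon a_*x\qquad\text{for }Lm\le x\le2PKm.
\]
\end{lemma}

\begin{proof}
By continuity of $g$, there is an interval $[\alpha,\alpha+4\delta]\subset[b,1]$ such that, for large $m$, $w(k)\ge(1-\varepsilon)\varphi$ whenever $k/m$ lies in it. Call these sizes \emph{popular}, and let
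\[
I_j=\{x\in\mathbb Z:\ j(\alpha+2\delta)\le x/m\le j(\alpha+3\delta)+\delta\},\qquad j\ge1.
\]
For a suitable $L$, these sets cover all $x\ge Lm$. If $x\in I_j$, then $j\le x/(bm)$.

Let $x\in I_1$. Every bundle with $y+y'\le\delta m$ has popular size, so \eqref{Bellman} gives
\[
-\partial_\tau V(x,\tau)\ge(1-\varepsilon)H\big(\min\{V(x,\tau),\delta m\}\big).
\]
Since $H(\delta m)$ is of order $m^2$, the value falls to $\delta m$ in time $O_\varepsilon(1/m)=o(\theta)$. It falls to $c_*$ in further time at most $t_2/(1-\varepsilon)$. Hence $V(x,t_2+3\varepsilon\theta)\le c_*$.

Now let $x\in I_{j+1}$. There are at least $\delta m/2$ popular sizes $k$ such that $x-k-y\in I_j$ for all integers $0\le y\le\delta m$. Fix $\tau_0$, and for $\tau\ge\tau_0$ put
\[
e(\tau)=V(x,\tau)-\max_{x'\in I_j}V(x',\tau_0).
\]
In \eqref{Bellman}, keep only these sizes and the offsets $y\le u=o(m)$, and use $V(y,\tau)\le y$. While $e\ge2u$, we obtain
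\[
-e'\gtrsim_\varepsilon m^{-\gamma}(1+u)e^p\asymp G(a_*)(e/u)^p .
\]
Thus $(e/u)^{-\gamma}$ grows at a rate $\gtrsim_\varepsilon G(a_*)/u=K/t_1$. With $J=\lceil2PK/b\rceil$, it follows that $e(\tau_0+\varepsilon t_1/J)=O_\varepsilon(u)$. Applying this $j-1$ times shows that $V(x,t_2+4\varepsilon\theta)\le c_*+O_\varepsilon(ju)$ for $x\in I_j$ and $j\le J$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Main}, upper bound]
Fix $\varepsilon\in(0,1/2]$. Put $v=G'(a_*)$ and $X=\lfloor(1-\varepsilon)vt_1\rfloor$. By \eqref{Elastic}, $Km\le vt_1\le PKm$.

Start with a segment of $X$ packages. At each of its current ends, offer the bundle of size $k$ and offset $y$ at premium $\gamma(a_*k-y)_+/(pk)$. When a bundle is taken, abandon the $y$ packages behind it. Stop at time $t_1$, or as soon as the remaining length $x$ is at most $(L+2)m$. Each step removes at most $2m$ packages, so $x\ge Lm$ when we stop.

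While this rule runs, packages are picked up at mean rate $G'(a_*)=v$. By \eqref{Legendre}, the cost of premiums and abandoned packages accrues at mean rate $a_*v-G(a_*)$. The expected cost of this phase is therefore at most $a_*vt_1-c_*$.

Without stopping, the number picked up by time $t_1$ would be compound Poisson, with mean $vt_1$ and variance at most $mvt_1$. Chebyshev's inequality gives $\mathbb P(x>(L+2)m)\le1/(\varepsilon^2K)$, so $E[x]=O_\varepsilon(m)$. Lemma~\ref{L.Finish} now yields
\[
V(X,(1+4\varepsilon)\theta)\le a_*vt_1+O_\varepsilon(u)=\frac{1+o(1)}{1-\varepsilon}\,a_*X.
\]

Cut the circle into segments of length $X$ and one segment of length in $[X,2X)$. The last one costs $O_\varepsilon(a_*X)$ by Lemma~\ref{L.Finish}. This is negligible, since $X\lesssim m^{1+1/p}=o(n)$. So the cost per package at horizon $(1+4\varepsilon)\theta$ is at most $(1+o(1))a_*/(1-\varepsilon)$. By \eqref{Elastic}, replacing $\theta$ by $\theta/(1+4\varepsilon)$ multiplies $a_*$ by at most $(1+4\varepsilon)^{1/\gamma}$. Letting $\varepsilon\to0$ completes the proof.
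\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.Linear}]
Here $h(r)=r_+^2/4$ and $\varphi\sim\varphi_0/m^2$. By \eqref{Orders} and \eqref{Balance}, $c_*\to\infty$ in the first two regimes and $c_*\to0$ in the third. Likewise, $u\to\infty$ in the first regime and $u\to0$ in the other two.

As $c\to\infty$ we have $H(c)\sim\varphi c^4/48$, which gives $\theta\sim64/(\varphi c_*^3)$ when $c_*\to\infty$. For $c\le1$ we have $H(c)=\varphi c^2/4$, which gives $\theta\sim8/(\varphi c_*)$ when $c_*\to0$. Finally, $G(a_*)\sim\mu_2m^2a_*^3/6$ when $u\to\infty$, and $G(a_*)\sim\mu_1ma_*^2/2$ when $u\to0$. Solving $G(a_*)=H(c_*)$ gives the three formulas.
\end{proof}

The main point of the next proof is that a fixed price list cannot make bundles follow one another closely.

\begin{proof}[Proof of Theorem~\ref{T.Compare}]
The limits of $K$ and of $Ka_*=c_*/m$ are in Lemma~\ref{L.Scales}.

\emph{Static lower bound.} Under a fixed list, the requests for different bundles are independent Poisson processes. Let $s=\delta_0c_*$, with $\delta_0$ a small constant. By \eqref{Orders},
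\[
\eta:=\theta\varphi s^\gamma(1+s)^2\lesssim\delta_0^\gamma .
\]
Call a bundle \emph{cheap} if its total premium is at most $s$. A cheap bundle is requested at rate at most $\varphi s^\gamma$. In the final configuration, call a sequence of consecutive bundles \emph{tight} if all are cheap and neighbors are separated by at most $s$ packages. Put $\ell=2+\lceil3/b\rceil$. We count two patterns.

The first is a tight triple whose middle bundle is accepted last. At any time there are at most $n/k_0$ gaps, and each contains at most $(1+s)^2$ candidates for the middle bundle. The expected number of such triples is thus at most $\eta n/k_0$.

The second is a tight sequence $B_1,\dots,B_\ell$ accepted in order from left to right. Let $i$ be the site just after $B_2$, with $jm\le i<(j+1)m$. Let $Q(i)$ be the total request rate of the bundles starting in $[i,(j+2)m)$. Let $q(i)$ be that of the bundles starting in $[i,i+s]$. All these bundles lie in $Z=[i,i+3m)$, and $B_3$ is the first accepted bundle to meet $Z$.

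The set $Z$ is untouched at time $t$ with probability at most $e^{-Q(i)t}$. Given the past, a candidate for $B_2$ arrives at rate at most $(1+s)\varphi s^\gamma$, because it must start within $s$ of the left end of its gap. After that, $B_3$ must be the first request counted by $Q(i)$. The expected number of patterns at $i$ is therefore at most
\[
(1+s)\varphi s^\gamma\int_0^\theta e^{-Q(i)t}\int_0^{\theta-t}q(i)e^{-Q(i)t'}dt'\,dt=(1+s)\varphi s^\gamma\int_0^\theta t\,q(i)e^{-Q(i)t}dt.
\]
Fix $j$ and let $i$ run through one residue class modulo $\lfloor s\rfloor+1$. The intervals $(Q(i)-q(i),Q(i))$ are then disjoint, so
\[
\sum_i q(i)e^{-Q(i)t}\le\int_0^\infty e^{-rt}dr=1/t.
\]
Summing over the classes and over $j$ bounds the expected number of these patterns by $\eta\lceil n/m\rceil$. The same bound holds for their mirror images.

Every tight sequence of $J=2\ell-1$ bundles contains one of these patterns. Indeed, acceptance times with no interior local maximum first decrease and then increase. Let $Y$ be the total cost and $\Pi$ the number of patterns. At most $Y/s$ accepted bundles are either not cheap or followed by a gap longer than $s$. At least $(n-Y)/m$ bundles are accepted. Counting sequences of $J$ consecutive bundles gives
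\[
(n-Y)/m\le J\,(Y/s+\Pi+1).
\]
Take expectations and choose $\delta_0$ small. Since $n/m\to\infty$, we get $E[Y]\gtrsim sn/m$, as required.

\emph{Static upper bound.} Take $x\in I_1$ from the proof of Lemma~\ref{L.Finish}, with $\varepsilon=1/2$. Cut the circle into slots of length $x$, discarding fewer than $m$ packages. Put $s=Cc_*(\log(m/c_*))^{1/\gamma}=o(m)$. Offer total premium $s$ on each bundle that lies in a slot and misses at most $s$ of its packages, and offer zero on all others. By \eqref{Orders}, for large $C$ a slot stays empty with probability at most $c_*/m$. Its expected cost is then at most $2s+c_*$.

\emph{A common premium.} Such a policy is a time change of the process with $z\equiv1$, so it leaves at least as many packages as that process run forever. In that process, consider the first two requests that meet a given block of $5m$ sites. With probability bounded below, both lie inside the block and are separated by between $k_0/3$ and $2k_0/3$ packages. Both are then accepted, and the packages between them are never picked up.

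\emph{The clairvoyant.} Sweep the tour from left to right. At position $i$, let $S$ be the least value of $y+k\zeta$ among drivers for bundles $(i+y,k)$ with $0\le y<k_0$. Take that bundle if $S<k_0$, and otherwise abandon $k_0$ packages. Each step costs $\min(S,k_0)$ and moves past all the starting points examined, so it advances at least $k_0$ sites and the steps are independent.

For $s<k_0$ we have $-\log \mathbb P(S>s)\gtrsim N(s):=\theta m^{-\gamma}s^\gamma(1+s)$. By \eqref{Orders}, $N(u)\asymp K$. With $s_0=uK^{-1/p}$, this gives $N(s)\gtrsim(s/s_0)^\gamma$ for $s\ge s_0$. Each step thus has expected cost $O(s_0)$. Stop when fewer than $2m$ packages remain.
\end{proof}

We turn to Theorem~\ref{T.Cubes}. The \emph{slack} of an interval is the fractional part of its length. The following one-dimensional estimate is used in every dimension.

\begin{lemma}\label{L.Line}
Let $x=k+s$, with $k\ge1$ an integer and $0\le s<1$. Under any policy, possibly randomized, the expected uncovered length of $[0,x]$ at time $\tau$ is at least
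\[
W_1(x,\tau)=s+e^{-2s\tau/(k+1)} .
\]
For each $\ell\ge4$ it is also at least
\[
W_2(x,\tau)=A(\tau)(x+1),\qquad A(\tau)=\frac{\ell}{2(\tau+\ell^3e^\ell)}.
\]
\end{lemma}

\begin{proof}
Set $W=x$ for $x<1$ and $W=\max(W_1,W_2)$ for $x\ge1$. Then $W(x,0)\le x$. By the drift argument of Proposition~\ref{P.Bellman}, it suffices to check that for almost every $\tau$,
\begin{equation}\label{Sub}
\int_0^{x-1}\big(W(x)-W(y)-W(y')\big)_+dy\le-\partial_\tau W(x),\qquad y'=x-1-y .
\end{equation}

Suppose that $W(x)=W_1(x)$. Put $r=s/(k+1)$, and split $y=j+\sigma$ and $y'=j'+\sigma'$ into integer and fractional parts. If $\sigma+\sigma'=s+1$, the integrand vanishes. Otherwise $\sigma+\sigma'=s$ and $(j+1)+(j'+1)=k+1$, and the integrand is at most $e^{-2r\tau}$. It can be positive only if $j=0$ or $\sigma>(j+1)r$, and also $j'=0$ or $\sigma'>(j'+1)r$. The two strict inequalities cannot both hold. For $k\ge2$ this forces $y<r$ or $y'<r$. For $k=1$ the whole range of $y$ has length $2r$. In both cases the integral is at most $2re^{-2r\tau}=-\partial_\tau W_1$.

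Suppose instead that $W_2(x)>W_1(x)$. We first show that $x+1>\ell$. If not, then $s<W_2\le e^{-\ell}/(2\ell)$, and
\[
\frac{2s\tau}{k+1}\le\frac{\ell(x+1)}{k+1}\le\ell+1.
\]
This gives $W_1\ge e^{-\ell-1}>W_2$, a contradiction. In particular $x>3$, so at most one of $y,y'$ is below one. If neither is, the integrand vanishes. If $y<1$, it is at most $(A(1+y)-y)_+$. Hence the integral is at most
\[
\frac{A^2}{1-A}\le2A^2\le\frac{2A^2(x+1)}\ell=-\partial_\tau W_2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.Cubes} for $d=1$]
Lemma~\ref{L.Line} with $\ell=\log T-4\log\log T$ gives $\omega_1(T)\ge A(T)\sim(\log T)/(2T)$.

For the upper bound, fix $k$ and $\varepsilon>0$, and put $r=(1+\varepsilon)(\log T)/T$. Start with an interval of length $k+(k+1)r/2$. Accept the first car within $r/2$ of either end, and shorten the interval by $1+r/2$ at that end. After $k-1$ such steps the length is $1+r$, and we accept the first car that fits. Each of the $k$ steps takes an exponential time of rate $r$. They are all complete by time $T$, except with probability $O(T^{-1-\varepsilon}\log^kT)$. Thus $\omega_1(T)\le(k+1)r/(2k)+o(1/T)$. Let $k\to\infty$ and $\varepsilon\to0$.
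\end{proof}

From now on $d\ge2$, and constants depend only on $d$. For the upper bound we keep a fixed total volume of requests acceptable at all times. We divide this volume among the waiting sites using the expected completion time of a corner growth model, of the kind introduced by Rost \cite{Rost}.

\begin{proof}[Proof of Theorem~\ref{T.Cubes}, upper bound for $d\ge2$]
Put $k=\lceil(\log T)^{1/d}\rceil$ and $\delta=(8k/T)^{1/d}$. For each site $v\in\Lambda=\{0,\dots,k-1\}^d$ we shall accept one cube at $v+\delta\eta(v)$, with $\eta(v)\in[0,Ck\log k]^d$. Note that $\delta k\log k\to0$.

\emph{Order and weights.} Say that $v'$ is an \emph{$i$-predecessor} of $v$ if $\|v-v'\|_\infty=1$, $v_i'=v_i-1$, and $v_j'=v_j$ for all $j>i$. An unfilled site is \emph{ready} once all its predecessors are filled. For a set $A$ closed under predecessors, let $\Psi(A)$ be the expected time to fill $\Lambda$ from $A$ if every ready site were filled at rate one.

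That time is the largest sum of independent unit exponentials along a predecessor path in $\Lambda\setminus A$. Hence $\Psi$ is nonincreasing. The quantity $\sum_i2^iv_i$ increases strictly along such a path, so paths have $O(k)$ sites and there are $e^{O(k)}$ of them. Jensen's inequality gives
\[
\Psi(\emptyset)\le2\log\sum_{\text{paths }\pi}2^{|\pi|}=O(k).
\]
When the filled set is $A\ne\Lambda$, give each ready site the weight
\[
\xi_v=k^{d-1}\big(\Psi(A)-\Psi(A\cup\{v\})\big)\ge0 .
\]
Conditioning on the first step shows that these weights sum to $k^{d-1}$. A site keeps the weight it has at the moment it is filled. The retained weights telescope, so their sum is at most $k^{d-1}\Psi(\emptyset)=O(k^d)$ for every order of filling.

\emph{Acceptance windows.} Let $\Lambda_i(v)=\{v':v_j'=v_j\text{ for all }j>i\}$. For a ready site $v$ and $0\le i<d$, put
\[
R_i(v)=1+k^{-i}\sum\{\xi_{v'}:\ v'\in\Lambda_i(v),\ v'\text{ is filled or }v'=v\}.
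\]
Set $X_i=R_{i-1}/R_i$ for $1\le i<d$, and $X_d=R_{d-1}$. Then $\prod_iX_i(v)=1+\xi_v$. Let $l_i(v)$ be the largest $\eta_i(v')$ over the $i$-predecessors $v'$ of $v$, or zero if there are none. Accept a request $v+\delta\eta$ exactly when $v$ is ready and
\[
l_i(v)\le\eta_i\le l_i(v)+X_i(v)\qquad\text{for all }i.
\]

\emph{Displacements.} Tracing back the maxima shows that $\eta_i(v)\le\sum_jX_i(v^j)$. Here $v^0,v^1,\dots$ lie in $\Lambda_i(v)$, satisfy $v^j_i=j$, and were filled in this order. Each term is evaluated when its site is filled. Write $R_{i-1}(v^j)=1+k\sigma_j$.

The sets $\Lambda_{i-1}(v^j)$ are disjoint. Hence $\sum_j\sigma_j=O(k^{d-i})$, and for $i<d$ we have $R_i(v^j)\ge1+\sigma_0+\dots+\sigma_j$. For $i=d$ this gives $\eta_d(v)=O(k)$. For $i<d$ it gives
\[
\eta_i(v)\le k+k\sum_j\frac{\sigma_j}{1+\sigma_0+\dots+\sigma_j}\le k+k\log\Big(1+\sum_j\sigma_j\Big)=O(k\log k).
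\]
The bound applies to every position offered, so for large $T$ all displacements lie in $[0,1)^d$. Windows of different sites are therefore disjoint, and so are cubes at non-adjacent sites. Of two adjacent sites, one is an $i$-predecessor of the other for some $i$, and their cubes are separated in coordinate $i$.

\emph{Completion.} Until $\Lambda$ is full, requests are accepted at rate at least $\delta^dk^{d-1}=8k^d/T$. The probability of not finishing is at most
\[
\mathbb P\big(\mathrm{Poisson}(8k^d)<k^d\big)\le e^{-k^d}\le1/T.
\]
The cubes lie in a box of side $k(1+O(\delta\log k))$. Hence $\omega_d(T)=O(\delta\log k)+1/T$, which is the stated bound.
\end{proof}

For the lower bound we show that most points are enclosed in every direction before they are covered. We then apply Lemma~\ref{L.Line} in the direction that is enclosed last.

\begin{proof}[Proof of Theorem~\ref{T.Cubes}, lower bound for $d\ge2$]
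Fix a policy on $[0,n]^d$, with $n$ large in terms of $T$. Let $\delta$ be the larger of $T^{-1/d}$ and its expected uncovered fraction, and put $a=\delta^dT\ge1$. We must show that $a^d\gtrsim\log T$, so we may assume $a\le\log T$. Below, ``fraction'' means expected fraction of the volume.

The \emph{$i$-chord} of an uncovered point $z$ is the maximal uncovered segment through $z$ parallel to the coordinate vector $e_i$. The length of a chord that is finally uncovered equals its slack plus a nonnegative integer. Let $t(z)$ be the time at which $z$ is covered. Put
\[
\beta=\frac1{50d},\quad\sigma=\frac\delta{\beta^2},\quad N=\lceil2^d\beta^{-2d-3}a\rceil,\quad D=2N,\quad S=\frac{D\delta}\beta .
\]

\emph{Step 1: most cubes fit closely.} The cube that covers $z$ splits each chord of $z$ into two pieces. Call $z$ \emph{regular} if it is covered and, in each direction, the shorter piece has slack at most $\sigma$.

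On one line, at most $\beta n$ splits leave two pieces longer than $1/\beta$. This is because such splits are fewer than the minimal chords longer than $1/\beta$, and those chords are disjoint. Among the other splits, a finally uncovered point lies in the shorter piece at most $4/\beta$ times. If the line has final uncovered length $U$, then at most $4U/(\beta\sigma)$ of these shorter pieces have slack above $\sigma$. The irregular fraction is therefore at most $\delta+5d\beta$.

Given the past, the cubes that would cover $z$ regularly have each coordinate in a set of measure at most $2\sigma$. They arrive at rate at most $(2\sigma)^d$.

\emph{Step 2: most points are enclosed.} Consider $N$ consecutive points of a progression $z+\mathbb Ze_i$. Call such a point $y$ a \emph{record} if it is regular and its $i$-chord just before $t(y)$ contains $y+Ne_i$. The covering times of the records increase along the progression.

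Put $\Delta=\beta^2(2\sigma)^{-d}$, and consider pairs of consecutive records. At most $\beta N$ pairs are more than $1/\beta$ apart in space, and at most $T/\Delta$ are more than $\Delta$ apart in time. By the rate bound in Step 1, the expected number of remaining pairs is at most $N\beta^{-1}(2\sigma)^d\Delta=\beta N$. So the expected number of records is at most $1+2\beta N+T/\Delta\le4\beta N$.

Partition each progression into such blocks, and sum over both orientations of all axes. The regular points with a chord longer than $D$ just before they are covered form a fraction at most $16d\beta$.

Let $U_i(z)$ be the final uncovered length of $z+[-D,D]e_i$ inside the box. Its mean over $z$ has expectation at most $2D\delta$. Hence $\max_iU_i(z)>S$ on a fraction at most $2d\beta$.

The first $i$-chord of $z$ with length at most $D$ is its \emph{pinned} $i$-chord. The pinned chords on a line are disjoint. We have shown that on a fraction at least $1-\delta-23d\beta\ge1/2$, all $d$ pinned chords exist and have slack at most $S$. Call $z$ \emph{marked} if this holds and its pinned $1$-chord appears no earlier than the others. After relabeling the axes, the marked fraction is at least $1/(2d)$. The marked points of a pinned $1$-chord are known at the time that chord appears.

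\emph{Step 3: chords with little slack.} Let $I$ be a pinned $1$-chord, with length $k+s$, slack $s$, and marked length $\mu$. Call $I$ \emph{good} if $\mu>0$ and $s\le4d\delta\mu$. The slacks of the pinned chords on a line sum to at most its final uncovered length. So the marked points in good chords form a fraction at least $1/(4d)$.

Fix a good chord, and condition on the past at the time it appears. For $\phi\in(s,1)$, consider the points at distances $\phi,\phi+1,\dots,\phi+k-1$ from its left end. Let $\kappa(\phi)$ of them be marked. Since $D\delta\to0$,
\[
\int_s^1\kappa(\phi)\,d\phi\ge\mu-(k+1)s\ge\mu/2 .
\]
As $\kappa\le D$, we have $\kappa(\phi)\ge\mu/4$ on a set of measure at least $\mu/(4D)$. Fix such a $\phi$, so that $s/\kappa\le16d\delta$.

\emph{Step 4: reduction to a line.} Call $z$ \emph{spoiled} if $\max_iU_i(z)\ge1$. Suppose that none of the $\kappa$ marked points ends up spoiled. Then $I$ is finally crossed by $k$ cubes. Their distances from its left end are $j+o_j$ for $0\le j<k$, with
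\[
0\le o_0\le\dots\le o_{k-1}\le s,
\]
and the $j$th cube covers the point at distance $j+\phi$. The same reasoning applies to the other pinned chords of a marked point. It confines each transverse coordinate of the cube covering that point to a set of measure at most $S$. These sets are already known when $I$ appears.

Consider a later request that meets these restrictions for the $r$th marked point, with offset $o\in[0,s]$. Map it to a unit car at position $r-1+o$ on the street $[0,\kappa+s]$. The cars form a Poisson process of intensity at most $S^{d-1}$. Add independent cars, always rejected, to make the intensity exactly $S^{d-1}$. Accept a car when it fits and its cube is accepted.

This is an online policy. It leaves length $s$ uncovered if no marked point is spoiled, and at most $s+\kappa$ in any case. After a change of time scale, Lemma~\ref{L.Line} gives
\[
\mathbb P(\text{one of the $\kappa$ points is spoiled})\ge\frac1\kappa\exp\Big(-\frac{2sS^{d-1}T}{\kappa+1}\Big)\ge\frac{e^{-Ca^d}}D,
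\]
because $\delta S^{d-1}T=O(a^d)$.

Integrating over $\phi$, the expected spoiled length of $I$ is at least $\mu e^{-Ca^d}/(4D^2)$. Sum over the good chords and integrate over all lines. The spoiled fraction is at least $e^{-Ca^d}/(16dD^2)$. By Markov's inequality, it is at most $2dD\delta$. Therefore
\[
e^{-Ca^d}\lesssim D^3\delta\lesssim(\log T)^4\,T^{-1/d}.
\]
This gives $a^d\gtrsim\log T$, that is, $\delta\gtrsim(\log T)^{1/d^2}T^{-1/d}$. For large $T$ this exceeds $T^{-1/d}$, so $\delta$ is the expected uncovered fraction of the policy.
\end{proof}

\end{document}
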